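\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Sequentially Cohen-Macaulay graphs]{Shellable and sequentially
Cohen-Macaulay graphs beyond the bipartite case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Tuyl and Villarreal proved that a bipartite graph is sequentially
Cohen-Macaulay if and only if it is shellable. We prove that both properties
are equivalent to vertex decomposability for all Meyniel graphs, all
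comparability graphs, and all well-covered strongly perfect graphs. We then
show that the theorem does not extend to triangle-free graphs. For these the
sequentially Cohen-Macaulay property depends on the field, and it can hold over
every field for a non-shellable graph whose only induced odd cycles are
pentagons. We also construct shellable graphs that are not vertex decomposable
and have no short odd cycles, and a Cohen-Macaulay triangle-free graph with no
shedding vertex.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, let $k$ be a field, and let $R$ be the
polynomial ring over $k$ whose variables are the vertices of $G$. The products
of adjacent vertices generate the {\it edge ideal} $I(G)$. This is the
Stanley-Reisner ideal of the complex $\Delta_G$ of independent sets of $G$. The
graph is called {\it shellable} or {\it vertex decomposable} when $\Delta_G$ has
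that property in the nonpure sense of Bj\"orner and Wachs \cite{BW1,BW2}, and
{\it {\rm(}sequentially{\rm)} Cohen-Macaulay} when $R/I(G)$ is. It is
{\it well-covered} when $\Delta_G$ is pure. By \cite[Theorem 11.3]{BW2} and
\cite{St},
\[
\text{vertex decomposable}\ \Longrightarrow\ \text{shellable}\
\Longrightarrow\ \text{sequentially Cohen-Macaulay}.
\]

Van Tuyl and Villarreal \cite[Theorem 3.10]{VV} reversed the second implication
for bipartite graphs, and they proved that chordal graphs are shellable. Van
Tuyl \cite{VT} then reversed the first implication for bipartite graphs, and
Haghighi, Terai, Yassemi and Zaare-Nahandi \cite{HTYZ} weakened the hypothesis
to the sequential $S_2$ condition. Woodroofe \cite{W1} showed that a graph is
vertex decomposable if all its induced cycles have length $3$ or $5$. More is
known for well-covered graphs. There the three properties agree, for instance,
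for graphs of girth at least five \cite{BC,HMT}, for graphs without $3$-cycles
and $5$-cycles \cite{CCR}, and for permutation graphs \cite{FM}. Neither
implication can be reversed in general. The smallest well-covered
counterexamples were recently determined in \cite{VT2}; all of them contain
triangles.

Section 2 isolates an exchange property of sequentially Cohen-Macaulay graphs,
and Section 3 applies it to perfect graphs. A graph is {\it Meyniel} if each odd
cycle of length at least five has at least two chords. A {\it comparability
graph} joins the comparable pairs of a finite poset. A graph is {\it strongly
perfect} \cite{BD} if each induced subgraph has an independent set meeting all
of its maximal cliques.

\begin{theorem}[Theorem \ref{main} and Lemma \ref{classes}]\label{A}
Let $G$ be a Meyniel graph, a comparability graph, or a well-covered strongly
perfect graph. Then $G$ is sequentially Cohen-Macaulay if and only if it is
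shellable, if and only if it is vertex decomposable.
\end{theorem}

\noindent
Bipartite graphs and chordal graphs are Meyniel, and permutation graphs are
comparability graphs. So Theorem \ref{A} contains the equivalences of
\cite{VV,VT}, and it removes the well-covered hypothesis from that of
\cite{FM}. It also yields a recursive test (Corollary \ref{recursion}).

The results on girth and on short odd cycles suggest a second extension, to all
triangle-free graphs. It is made plausible by the fact that, among these, the
Gorenstein graphs have a combinatorial description which does not involve the
field \cite{HT}. Section 4 shows that this extension is false.

\begin{theorem}[Theorems \ref{char2} and \ref{allfields}]\label{B}\leavevmode
\begin{itemize}
\item[\rm(a)] There is a triangle-free graph on $65$ vertices that is
sequentially Cohen-Macaulay over $k$ if and only if
$\operatorname{char}k\ne2$.
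\item[\rm(b)] There is a graph, all of whose induced odd cycles have length
five, that is sequentially Cohen-Macaulay over every field but is not
shellable.
\end{itemize}
\end{theorem}

In Section 5 we turn to the first implication. A shellable graph with an edge
has a vertex of degree one if it is bipartite \cite[Lemma 2.8]{VV} or has girth
at least $11$ \cite{CCR}. We show that neither this fact nor the theorem of
\cite{VT} survives when only finitely many odd cycles are forbidden.

\begin{theorem}[Theorems \ref{ladder} and \ref{twenty}]\label{C}\leavevmode
\begin{itemize}
\item[\rm(a)] For every $d\ge3$ there is a shellable graph on $4d$ vertices,
with minimum degree two and no odd cycle shorter than $2d+1$, that is not vertex
decomposable.
\item[\rm(b)] There is a well-covered shellable triangle-free graph on $20$
vertices that is not vertex decomposable.
\end{itemize}
\end{theorem}

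\noindent
A characterization of the Cohen-Macaulay triangle-free graphs is asked for in
\cite[Question 7.2]{HLMP}. By (b), the answer ``well-covered and vertex
decomposable'', valid in the cases treated in \cite{BC,CCR,HMT}, is wrong in
general.

\section{Graphs with the exchange property}

We first fix notation and record the known results that we need. For a vertex
or a set of vertices $A$, we write $N[A]$ for $A$ together with its neighbors. A
vertex $v$ is a {\it shedding vertex} if every independent set of $G\sm N[v]$
stays independent after adding a suitable neighbor of $v$. The graph $G$ is
vertex decomposable if it has no edges, or if it has a shedding vertex $v$ such
that $G\sm v$ and $G\sm N[v]$ are vertex decomposable (see \cite{W1}).

We use shellings in the following form. Here $[E,F]$ is the family of sets
between $E$ and $F$.

\begin{lemma}[{\cite[Section 2]{BW1}}]\label{intervals}
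An ordering $F_1,\ldots,F_s$ of the facets of a complex $\Delta$ is a shelling
if and only if $\Delta$ is a disjoint union of intervals
$[E_1,F_1],\ldots,[E_s,F_s]$ such that, for each $i$, the first $i$ intervals
form a subcomplex. A shellable complex has a shelling with
$|F_1|\ge\cdots\ge|F_s|$.
\end{lemma}

Let $\Delta^{(j)}$ be the subcomplex generated by the $j$-element faces of
$\Delta$.

\begin{theorem}[{\cite[Theorem 3.3]{Du}}]\label{duval}
A complex $\Delta$ is sequentially Cohen-Macaulay if and only if $\Delta^{(j)}$
is Cohen-Macaulay for $0\le j\le\dim\Delta+1$.
\end{theorem}

By Reisner's criterion, a complex is Cohen-Macaulay over $k$ exactly when the
link of each face has reduced homology over $k$ only in its top dimension. In
particular, the links of a Cohen-Macaulay complex are Cohen-Macaulay, and they
are connected in codimension one (see \cite{St}).

\begin{definition}
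A graph has the {\it exchange property} if any two independent sets $A,B$ of
the same size are joined by a sequence $A=A_0,\ldots,A_t=B$ of independent sets
of that size, with $A\cap B\subseteq A_i$ and $|A_i\sm A_{i-1}|\le1$ for all
$i\geq 1$.
\end{definition}

\begin{lemma}\label{scm-exchange}
A sequentially Cohen-Macaulay graph has the exchange property.
\end{lemma}

\begin{proof}
Let $|A|=|B|=j$. By Theorem \ref{duval}, the link of $A\cap B$ in
$\Delta_G^{(j)}$ is connected in codimension one. Join its facets $A\sm B$ and
$B\sm A$ by a sequence of adjacent facets, and add $A\cap B$ to each term.
\end{proof}

\begin{lemma}\label{descend}
Let $v\ne w$ be vertices of $G$ with $N[w]\subseteq N[v]$. Then $v$ is a
shedding vertex. If $G$ has the exchange property, or is well-covered, then the
same is true of $G\sm v$ and $G\sm N[v]$.
\end{lemma}

\begin{proof}
We can add $w$ to any independent set of $G\sm N[v]$, so $v$ is a shedding
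vertex; this is \cite[Lemma 6]{W1}. Hence the facets of $\Delta_{G\sm v}$ are
facets of $\Delta_G$. The facets of $\Delta_{G\sm N[v]}$ become facets of
$\Delta_G$ when $v$ is added. This proves the claim about well-covered graphs.

Suppose $G$ has the exchange property. Given $A,B$ in $G\sm N[v]$, join
$A\cup\{v\}$ to $B\cup\{v\}$ in $G$ and remove $v$ from each term. Given $A,B$
in $G\sm v$, join them in $G$ and replace $v$ by $w$ wherever it occurs. Since
$N[w]\subseteq N[v]$, the new sets are independent and have the same size. They
contain $A\cap B$, and consecutive sets still differ by at most one exchange.
\end{proof}

\section{Sequentially Cohen-Macaulay Meyniel and comparability graphs}

The proof of \cite[Lemma 2.8]{VV} compares the two sides of a bipartite graph.
We replace the sides by the following sets.

\begin{definition}
An independent set is {\it strong} if it meets every maximal clique. We call $G$
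{\it $2$-strongly perfect} if every induced subgraph with an edge has at least
two strong independent sets.
\end{definition}

A strong independent set $F$ is a maximal independent set, because every vertex
lies in a clique that meets $F$.

\begin{lemma}\label{classes}
Meyniel graphs and comparability graphs are $2$-strongly perfect.
\end{lemma}

\begin{proof}
Both classes are closed under taking induced subgraphs. Ho\`ang \cite{Ho} proved
that every vertex of a Meyniel graph lies in a strong independent set; apply
this to the two ends of an edge. In a poset, the set of minimal elements and the
set of maximal elements are antichains that meet every maximal chain. They are
different as soon as two distinct elements are comparable.
\end{proof}

\begin{theorem}\label{main}
Suppose that $G$ is $2$-strongly perfect, or that $G$ is strongly perfect and
well-covered. For any field $k$, the following are equivalent:
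\begin{itemize}
\item[\rm(a)] $G$ is vertex decomposable;
\item[\rm(b)] $G$ is shellable;
\item[\rm(c)] $G$ is sequentially Cohen-Macaulay over $k$;
\item[\rm(d)] $G$ has the exchange property.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{scm-exchange}, only (d) $\Rightarrow$ (a) remains. We use
induction on the number of vertices, and we may assume that $G$ has an edge.

There are distinct facets $F,F'$ of $\Delta_G$ such that $F$ is strong and
$|F|\le|F'|$. Under the first hypothesis, take two strong independent sets.
Under the second, take a strong independent set and any other facet. Choose
$B\subseteq F'$ with $|B|=|F|$. Then $B\ne F$, because $F$ is a facet. The first
nontrivial exchange on the way from $F$ to $B$ gives $v\in F$ and $w\notin F$
such that $(F\sm\{v\})\cup\{w\}$ is independent.

Every maximal clique containing $w$ meets $F$ in a neighbor of $w$, which can
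only be $v$. Each vertex of $N[w]$ lies in such a clique, so
$N[w]\subseteq N[v]$. By Lemma \ref{descend}, $v$ is a shedding vertex and the
induction hypothesis applies to $G\sm v$ and $G\sm N[v]$. Thus $G$ is vertex
decomposable.
\end{proof}

\begin{corollary}\label{recursion}
Let $G$ be a $2$-strongly perfect graph with an edge. Then $G$ is sequentially
Cohen-Macaulay if and only if there are vertices $v\ne w$ with
$N[w]\subseteq N[v]$ such that $G\sm v$ and $G\sm N[v]$ are sequentially
Cohen-Macaulay.
\end{corollary}

\begin{proof}
The preceding proof produces such a pair. Conversely, given the pair, both
subgraphs are vertex decomposable by Theorem \ref{main}, and $v$ is a shedding
vertex.
\end{proof}

\begin{example}
The antichains of a finite poset are the independent sets of its comparability
graph. So the complex of antichains is vertex decomposable whenever it is
sequentially Cohen-Macaulay over some field. Bipartite graphs correspond to
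posets with no chain of three elements. For them $N[w]\subseteq N[v]$ means that
$v$ is the only neighbor of $w$, and Corollary \ref{recursion} becomes the
recursive test of \cite{VV}.
\end{example}

\section{Sequentially Cohen-Macaulay triangle-free graphs need not be
shellable}

Both parts of Theorem \ref{B} come from one construction. Let $H$ be a graph
with vertex set $Y$, and let $\T$ be a nonempty family of nonempty independent
sets of $H$. Form $G=H(\T)$ by adding, for each $T\in\T$, a new vertex $x_T$
whose set of neighbors is $T$. If $H$ is triangle-free, so is $G$. When $H$ has
no edges, $G$ is an incidence graph; such graphs are known to realize every
suspension of a finite complex up to homotopy (see \cite{Ba}). Our task is to
control all the links as well.

For $S\in\Delta_H$ put
\begin{gather*}
M(S)=\{T\in\T\mid T\cap S=\emptyset\},\qquad Z(S)=\bigcup_{T\in M(S)}T,\\
B(S)=\{y\in Y\mid T\sm Z(S)=\{y\}\text{ for some }T\in\T\}.
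\end{gather*}
If $T\sm Z(S)=\{y\}$, then $T\notin M(S)$, so $T$ meets $S$, necessarily in $y$.
Hence
\begin{equation}\label{sandwich}
B(S)\subseteq S\subseteq Y\sm Z(S).
\end{equation}
The faces of $\Delta_G$ are the sets $S\cup X$ with $S\in\Delta_H$ and
$X\subseteq\{x_T\mid T\in M(S)\}$. Let
\[
\D=\{S\in\Delta_H\mid M(S)=\emptyset\},\qquad \Gamma=\Delta_G\sm\D.
\]
Then $\Gamma$ is a subcomplex; it consists of the faces $S\cup X$ with
$M(S)\ne\emptyset$. We impose three conditions, for some integer $r$.
\begin{itemize}
\item[(C1)] Every proper induced subgraph of $H$ is a forest.
\item[(C2)] If $S\in\Delta_H\sm\D$, then every $T\in\T\sm M(S)$ meets $B(S)$.
\item[(C3)] The family $\D$ is nonempty, and its maximal members have $r$
elements. Each face of $\Gamma$ that lies in a member of $\D$ also lies in an
$r$-element face of $\Gamma$.
\end{itemize}

\begin{lemma}\label{gamma}
If {\rm(C1)} and {\rm(C2)} hold, then $\Gamma$ is shellable.
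\end{lemma}

\begin{proof}
Fix a nonempty family of the form $M=M(S)$. The sets $Z=Z(S)$ and $B=B(S)$
depend only on $M$. By \eqref{sandwich} and (C2), a face $S'\in\Delta_H$
satisfies $M(S')=M$ if and only if $B\subseteq S'\subseteq Y\sm Z$. These faces
are the unions of $B$ with an independent set of $H_M=H\sm(Z\cup N_H[B])$.

Since $Z\ne\emptyset$, the graph $H_M$ is a forest, and so it is shellable
\cite[Theorem 2.13]{VV}. Let $[E_i,F_i]$ be the intervals of a shelling, and put
$X_M=\{x_T\mid T\in M\}$. The faces $S'\cup X$ with $M(S')=M$ are partitioned by
the intervals
\[
[B\cup E_i,\ B\cup F_i\cup X_M].
\]
The top of each interval is a facet of $\Delta_G$. Indeed, each vertex of $Z$
has a neighbor in $X_M$, each $x_T\notin X_M$ has a neighbor in $B$, and $F_i$
is a maximal independent set of $H_M$.

List the families $M$ by nonincreasing size, and list the intervals of each
family in shelling order. Removing a vertex from a face either enlarges its
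family, or keeps the family and leads to the same or an earlier interval. Now
apply Lemma \ref{intervals}.
\end{proof}

For a face $A$ of $\Delta_G$, let $C(A)$ be the chain complex over $k$ with
basis $\{S\in\D\mid A\subseteq S\}$, where $S$ has degree $|S|$. Its
differential is the simplicial boundary with all terms outside this basis
omitted.

\begin{lemma}\label{criterion}
Assume {\rm(C1)--(C3)}. Then $H(\T)$ is sequentially Cohen-Macaulay over $k$ if
and only if every $C(A)$ is exact in all degrees less than $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{gamma} and Theorem \ref{duval}, the complexes $\Gamma^{(j)}$ are
Cohen-Macaulay. For $j>r$ we have $\Delta_G^{(j)}=\Gamma^{(j)}$. For $j\le r$,
condition (C3) gives
\[
\Delta_G^{(j)}\sm\Gamma^{(j)}=\{S\in\D\mid |S|\le j\}.
\]
Let $A\in\Delta_G^{(j)}$, and give a face $L$ of the link of $A$ the degree
$|L\cup A|$. The augmented chain complex of the link of $A$ in $\Delta_G^{(j)}$,
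modulo that of its link in $\Gamma^{(j)}$, is then isomorphic to the part of
$C(A)$ of degree at most $j$. The link in $\Gamma^{(j)}$, which may be void, has
no homology in degrees less than $j$. By the long exact sequence, the link in
$\Delta_G^{(j)}$ and $C(A)$ have the same homology in all degrees less than $j$.
Also $C(A)=0$ when $A\notin\Delta_G^{(r)}$. The lemma follows from Reisner's
criterion and Theorem \ref{duval}.
\end{proof}

Our first application uses the closed band formed by the largest independent
sets of an odd cycle. Woodroofe used this band to show that long odd cycles are
not sequentially Cohen-Macaulay \cite[Theorem 10]{W1}. We choose $\T$ so that
$\D$ is the interior of the band, and we choose the length so that the band is
not orientable.

The {\it gaps} of a nonempty subset of $\Z_n$ are the lengths of the arcs
between cyclically consecutive elements. They add up to $n$.

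\begin{theorem}\label{char2}
Let $r\ge7$ be odd, let $n=2r+1$, and let $H$ be the cycle on $\Z_n$ with edges
$\{i,i+1\}$. Let $\T$ consist of the triples whose three gaps are odd and at
least $3$. Then the triangle-free graph $H(\T)$ is sequentially Cohen-Macaulay
over $k$ if and only if $\operatorname{char}k\ne2$. In particular, it is not
shellable.
\end{theorem}

For $r=7$ there are $50$ such triples, so $H(\T)$ has $65$ vertices.

\begin{proof}
Condition (C1) is clear. For $i\in\Z_n$ put
\[
F_i=\{i,i+2,\ldots,i+2r-2\},\qquad E_i=\{i,i+2,\ldots,i+2r-4\}.
\]
The independent sets that contain $E_i$ are $E_i$, $F_i$ and $F_{i-2}$.

\smallskip
{\it Step 1: $\D$ consists of the sets $E_i$ and $F_i$, and {\rm(C3)} holds.}
Suppose that a triple $1\le a<b<c\le n$ in $\T$ avoids $E_3=\{3,5,\ldots,n-2\}$.
Then $b$ is even, so $a$ and $c$ are odd. This forces $a=1$ and $c=n$, which are
adjacent. Hence $E_3\in\D$, and by rotation all $E_i$ and $F_i$ lie in $\D$.

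Now let $S\in\Delta_H$ contain no $E_i$. If $S$ has at least three odd gaps,
the terminal vertices of three successive odd gaps form a triple $T\in\T$. Since
$S$ is independent, $T+1$ avoids $S$, and so $S\notin\D$. Otherwise $S$ is empty
or has exactly one odd gap. After a rotation,
$S\subseteq F_1=\{1,3,\ldots,n-2\}$, with $1\in S$ unless $S$ is empty. Since
$E_1\not\subseteq S$, some odd $c$ with $3\le c\le n-4$ is missing from $S$. The
triple $T=\{c-3,c,c+3\}\in\T$ avoids $F_1\sm\{c\}$. Thus $S$ lies in the
$r$-element face $(F_1\sm\{c\})\cup\{x_T\}$ of $\Gamma$. This determines $\D$.
It also proves (C3), because a subset of $F_i$ has at most one odd gap.

\smallskip
{\it Step 2: {\rm(C2)} holds.}
Let $S\in\Delta_H\sm\D$, write $M,Z,B$ for $M(S),Z(S),B(S)$, and put
$U=\Z_n\sm(Z\cup B)$. In this step all neighbors are taken in $H$. We claim that
\begin{equation}\label{touch}
\text{every $u\in U$ has a neighbor in every $P\in M$.}
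\end{equation}
Indeed, $u$ lies strictly inside one of the three arcs of $P$. That arc has odd
length, so along it $u$ is at even distance from exactly one endpoint $a$. If
$u$ had no neighbor in $P$, then $(P\sm\{a\})\cup\{u\}$ would belong to $\T$.
This would give $u\in B$.

Suppose that some $T\in\T\sm M$ avoids $B$. Since $T$ meets $S$, it is not
contained in $Z$. By the definition of $B$, it therefore has at least two
elements in $U$. Rotate so that $T=\{0,g,z\}$ with $0<g<z<n$ and $0,g\in U$.
Here $g$ is odd and $z$ is even. If $z\in Z$, choose $P\in M$ containing $z$. By
\eqref{touch}, $P=\{b,c,z\}$ with $b\in\{1,n-1\}$ and $c\in\{g-1,g+1\}$. Then
$z-c$ is an even gap of $P$, which is impossible. Hence $T\subseteq U$.

The three vertices of $T$ have disjoint sets of neighbors. So by \eqref{touch},
each $P\in M$ consists of one neighbor of each vertex of $T$. For $t\in T$
define an arc $A_t$ with three vertices: let $A_t=N_H[t]$ if both neighbors of
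$t$ are in $Z$, and let $A_t=N_H[t']$ if only the neighbor $t'$ is in $Z$. These
three arcs cover $Z\cup T$.

They also cover every $u\in U\sm T$. Since $T$ has no gap of length $4$, at most
one neighbor of $u$ is adjacent to a vertex of $T$. By \eqref{touch}, there is
such a neighbor $t'$, adjacent to some $t\in T$, and it belongs to every member
of $M$. The other neighbor of $t$ is then not in $Z$, so $u\in N_H[t']=A_t$.

The rest of the cycle is a union of at most three arcs, and it is contained in
$B$. Since $B\subseteq S$ is independent, each of these arcs is a single vertex.
Therefore $n\le12$, a contradiction.

\smallskip
{\it Step 3: the complexes $C(A)$.}
These complexes are concentrated in degrees $r$ and $r-1$. By Lemma
\ref{criterion}, we must decide when all their differentials are surjective.
Since $n$ is odd, the inclusions among the members of $\D$ form a single cycle
\[
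E_0\subset F_0\supset E_2\subset F_2\supset E_4\subset\cdots\supset E_0.
\]
No vertex lies in every $F_i$. So for $A\ne\emptyset$, the members containing
$A$ form a disjoint union of paths, each beginning and ending with a set $F_i$.
Working inward from one end of each path shows that the differential is
surjective.

For $A=\emptyset$, orient $E_i$ and $F_i$ by the order in which their elements
were listed. Then
\[
\partial F_i=E_{i+2}+(-1)^{r-1}E_i=E_{i+2}+E_i.
\]
The cokernel is generated by $E_0$, subject to the single relation
$E_0=(-1)^nE_0$. So it is $k/2k$, which vanishes exactly when
$\operatorname{char}k\ne2$.
\end{proof}

To get an example that works over every field, we use Hall's partial shelling
of a cross-polytope that cannot be extended \cite{Ha}. Chalopin, Chepoi, Moran
and Warmuth showed that it gives an {\it ample class without corners}. We need
only the following properties of this class. A {\it subcube} of $\{0,1\}^m$ is a
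subset obtained by fixing some of the coordinates.

\begin{theorem}[{\cite[Theorems 3.1 and 3.2, Section 4]{CCMW}}]\label{hall}
There are an integer $m$ and a nonempty set $\Sigma\subsetneq\{0,1\}^m$ such
that:
\begin{itemize}
\item[\rm(i)] any two points outside $\Sigma$ are joined by a shortest path of
the cube that avoids $\Sigma$;
\item[\rm(ii)] for each subcube $Q$ meeting $\Sigma$, the subcubes contained in
$\Sigma\cap Q$ form a contractible cubical complex;
\item[\rm(iii)] each point of $\Sigma$ lies in at least two maximal subcubes
of $\Sigma$.
\end{itemize}
\end{theorem}

Properties (i) and (ii) hold for all ample classes, since these are isometric,
have collapsible cube complexes, and are closed under complements and
intersections with subcubes. Property (iii) is the absence of corners.

\begin{theorem}\label{allfields}
There is a graph $G$, all of whose induced odd cycles have length five, that is
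sequentially Cohen-Macaulay over every field and is not shellable.
\end{theorem}

\begin{proof}
Take $\Sigma$ as in Theorem \ref{hall}. Let $H$ consist of $m$ disjoint edges
$\{y_{i,0},y_{i,1}\}$. For $p\in\{0,1\}^m$ put
$F_p=\{y_{1,p_1},\ldots,y_{m,p_m}\}$ and $T_p=Y\sm F_p$. Let
$\T=\{T_p\mid p\notin\Sigma\}$ and $G=H(\T)$.

An induced odd cycle of $G$ must use an edge of $H$. Every $x_T$ is adjacent to
an end of that edge, so the cycle contains at most two vertices $x_T$. Its other
vertices form at most two paths in $H$, and so its length is at most six. As $G$
is triangle-free, the length is five.

The map $S\mapsto Q_S=\{p\mid S\subseteq F_p\}$ is an inclusion-reversing
bijection from $\Delta_H$ to the set of subcubes. We have
$M(S)=\{T_p\mid p\in Q_S\sm\Sigma\}$, so $\D=\{S\mid Q_S\subseteq\Sigma\}$.
Condition (C1) is clear. Each $S\in\Delta_H\sm\D$ lies in some $F_p$ with
$p\notin\Sigma$, and hence in the face $F_p\cup\{x_{T_p}\}$ of $\Gamma$. This
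gives (C3) with $r=m$.

To check (C2), let $S\in\Delta_H\sm\D$ and $T_q\in\T\sm M(S)$. Put
\[
I=Y\sm Z(S)=\bigcap_{p\in Q_S\sm\Sigma}F_p.
\]
Since $S\subseteq I$, we have $I\not\subseteq F_q$. By (i), there is a shortest
path outside $\Sigma$ from a point of $Q_S\sm\Sigma$ to $q$. Let $q'$ be its
first point with $I\not\subseteq F_{q'}$. Then $T_{q'}\sm Z(S)=I\sm F_{q'}$ is a
single vertex $y$, so $y\in B(S)$. A shortest path changes each coordinate at
most once, and thus $y\in T_q$.

By the duality between the cross-polytope and the cube, $C(A)$ is isomorphic to
the cellular cochain complex of the cubical complex of $\Sigma\cap Q_A$, for
$A\in\Delta_H$. Degree $m-i$ corresponds to dimension $i$. For the other faces
$A$ we have $C(A)=0$. So (ii) and Lemma \ref{criterion} show that $G$ is
sequentially Cohen-Macaulay over every field.

Finally, suppose that $G$ is shellable. Choose a shelling by nonincreasing size,
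and let $F_p$ be its first facet with $p\in\Sigma$. A subset of $F_p$ outside
$\D$ lies in a face with $m+1$ elements, and hence in an earlier facet. A subset
of $F_p$ in $\D$ lies only in facets $F_q$ with $q\in\Sigma$, and hence in no
earlier facet. By Lemma \ref{intervals}, the family
$\{S\in\D\mid S\subseteq F_p\}$ has a unique minimal member. So $p$ lies in a
unique maximal subcube of $\Sigma$, contrary to (iii).
\end{proof}

\section{Shellable triangle-free graphs need not be vertex decomposable}

We now prove Theorem \ref{C}. The first proof removes two-element faces from
$\Delta_G$ in place of vertices. This is the method of shedding faces, for which
see \cite{W2}.

\begin{theorem}\label{ladder}
For $d\ge3$, let $G$ have vertices $x_i,y_i$ and edges $\{x_i,y_i\}$,
$\{x_i,y_{i+1}\}$, $\{y_i,y_{i+d}\}$, where $i\in\Z_{2d}$. Then $G$ has minimum
degree two and no odd cycle shorter than $2d+1$. It is shellable and has no
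shedding vertex.
\end{theorem}

\begin{proof}
The graph is a cycle of length $4d$ with $d$ diameters added. An odd closed walk
uses an odd number of diameters, so it takes at least $2d$ steps along the
cycle. This gives the bound on odd cycles.

Given a vertex $v$, choose for each neighbor of $v$ a further neighbor different
from $v$. There are no closed walks of length $3$ or $5$, so the chosen vertices
form an independent set of $G\sm N[v]$. No neighbor of $v$ can be added to it.
Hence $v$ is not a shedding vertex (this argument appears in \cite{CCR}).

Define the {\it distance} of $y_i$ and $y_j$ to be the cyclic distance of $i$
and $j$ in $\Z_{2d}$. Add the missing edges $\{y_i,y_j\}$ to $G$ one at a time,
by nonincreasing distance. The last graph obtained is chordal, and so it is
shellable \cite[Theorem 2.13]{VV}. It suffices to show that if $K$ and $K+e$ are
consecutive graphs in this process and $K+e$ is shellable, then so is $K$. Write
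$e=\{y_p,y_{p+\delta}\}$ with $1\le\delta<d$. In $K$, all pairs at distance
greater than $\delta$ are edges, and no pair at distance less than $\delta$ is
an edge.

We claim that $K_A=K\sm N_K[A]$ is shellable for every independent set
$A\supseteq e$ of $K$. Suppose first that $K_A$ has a vertex $u$ of degree one,
with neighbor $u'$. By \cite[Theorem 2.9]{VV}, $K_A$ is shellable if
$K_{A\cup\{u\}}$ and $K_{A\cup\{u'\}}$ are, and we use induction on the number
of vertices of $K_A$.

Suppose next that $K_A$ has no vertex of degree one, and let $Y'$ be the set of
vertices $y_i$ of $K_A$. If $y_i\in Y'$, then $y_{i+1}\in Y'\cup A$, since
otherwise $x_i$ would have degree one in $K_A$. Assume that $y_i,y_j\in Y'$ are
adjacent. If $j=i+\delta$, then $y_{j+1}$ is adjacent to $y_i$, so it lies in
$Y'$ rather than in $A$. We may therefore assume that the distance of $y_i$ and
$y_j$ exceeds $\delta$. Now $y_{i+1}$ and $y_{j+1}$ are adjacent and lie in
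$Y'\cup A$, so both lie in $Y'$. Repeating this step gives $y_p\in Y'$, which is
false. Thus $K_A$ is a proper induced subgraph of the cycle of length $4d$.
Having no vertex of degree one, it has no edges. This proves the claim.

Let $F\supseteq e$ be independent in $K$. Then $y_{p-1}\notin F$, because
$y_{p-1}$ is adjacent to $y_{p+\delta}$. So $y_p$ can be replaced by $x_{p-1}$
in $F$. In the same way $y_{p+\delta}$ can be replaced by $x_{p+\delta}$. Hence
no set $F\sm\{v\}$ with $v\in e$ is a facet of $\Delta_{K+e}$, and so every
facet of $\Delta_{K+e}$ is a facet of $\Delta_K$. List the intervals of a
shelling of $\Delta_{K+e}$, followed by the intervals $[e\cup E_i,e\cup F_i]$,
where the $[E_i,F_i]$ come from a shelling of $K\sm N_K[e]$. By Lemma
\ref{intervals}, $K$ is shellable.
\end{proof}

By \cite{CCR}, a well-covered triangle-free example must contain a $5$-cycle.
Take four disjoint $5$-cycles $v_i\,u_i\,p_i\,q_i\,w_i$, for $i=1,2,3,4$, and put
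$U_i=\{u_i,w_i\}$. Let $G_{20}$ be obtained by adding all edges between the two
sets in each of the pairs
\begin{gather*}
(U_1,U_2),\qquad(\{p_3,p_4\},U_1),\qquad(\{q_3,q_4\},U_2),\\
(U_3,U_4),\qquad(\{p_1,p_2\},U_3),\qquad(\{q_1,q_2\},U_4).
\end{gather*}

\begin{theorem}\label{twenty}
The graph $G_{20}$ is triangle-free, well-covered and shellable, and hence
Cohen-Macaulay over every field. It has no shedding vertex.
\end{theorem}

\begin{proof}
One automorphism exchanges the indices $1,2$ with $3,4$. Another exchanges the
indices $1$ and $2$, and swaps $u_i$ with $w_i$ and $p_i$ with $q_i$ for
$i=3,4$. The group they generate moves each vertex to $v_1$, $u_1$ or $p_1$. The
sets of neighbors of these three vertices are, respectively,
\[
\{u_1,w_1\},\qquad\{v_1,p_1,u_2,w_2,p_3,p_4\},\qquad\{u_1,q_1,u_3,w_3\}.
\]
All three are independent, so $G_{20}$ is triangle-free. The independent sets
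$\{u_2\}$, $\{w_1,u_3\}$ and $\{v_1,u_4\}$ avoid $N[v_1]$, $N[u_1]$ and
$N[p_1]$, respectively. In each case every listed neighbor is adjacent to a
vertex of the set. So there is no shedding vertex.

For a face $F$, let $J(F)=\{i\mid F\cap U_i\ne\emptyset\}$. This set contains
neither $\{1,2\}$ nor $\{3,4\}$. Fix a set $J$ with this property. For faces
with $J(F)=J$, the only remaining effect of the added edges is to forbid certain
vertices $p_i$ and $q_i$. The forbidden vertices depend only on $J$, and there
is at most one for each $i$. So the intersections of $F$ with the four
$5$-cycles can be chosen independently. If $q_i$ is allowed, the possible
intersections with the $i$th cycle are partitioned by the intervals
\[
\begin{array}{ll}
{[\emptyset,\{v_i,q_i\}]},\quad [\{p_i\},\{v_i,p_i\}]
 &\text{if }i\notin J,\\[3pt]
{[\{u_i\},\{u_i,q_i\}]},\quad [\{w_i\},\{u_i,w_i\}],\quad
[\{w_i,p_i\},\{w_i,p_i\}]&\text{if }i\in J,
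\end{array}
\]
where the last interval of the row is omitted if $p_i$ is forbidden. If $q_i$ is
forbidden, use the same rule after swapping $u_i$ with $w_i$ and $p_i$ with
$q_i$.

Choosing one interval for each cycle gives an interval of $\Delta_{G_{20}}$
whose top has eight elements. As $J$ varies, these intervals partition the
complex. Hence $G_{20}$ is well-covered and the tops are facets. Order the sets
$J$ by nondecreasing size, and order the intervals for each $J$
lexicographically. Removing a vertex from $F$ either shrinks $J(F)$, or keeps
$J(F)$ and leads to the same or an earlier interval. By Lemma \ref{intervals},
this is a shelling.
\end{proof}

\begin{remark}
The graphs of Section 4 contain $5$-cycles and are not well-covered. We have not
determined whether sequentially Cohen-Macaulay implies shellable for graphs
without $3$-cycles and $5$-cycles, or for well-covered triangle-free graphs.
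Theorems \ref{ladder} and \ref{twenty} show that it does not imply vertex
decomposable in either class.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} J.~A. Barmak, Star clusters in independence complexes of graphs,
Adv. Math. {\bf 241} (2013), 33--57.

\bibitem{BD} C. Berge and P. Duchet, Strongly perfect graphs, Ann. Discrete
Math. {\bf 21} (1984), 57--61.

\bibitem{BC} T. B\i y\i ko\u{g}lu and Y. Civan, Vertex-decomposable graphs,
codismantlability, Cohen-Macaulayness, and Castelnuovo-Mumford regularity,
Electron. J. Combin. {\bf 21} (2014), P1.1.

\bibitem{BW1} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and
posets I, Trans. Amer. Math. Soc. {\bf 348} (1996), 1299--1327.

\bibitem{BW2} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and
posets II, Trans. Amer. Math. Soc. {\bf 349} (1997), 3945--3975.

\bibitem{CCR} I.~D. Castrill\'on, R. Cruz and E. Reyes, On well-covered, vertex
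decomposable and Cohen-Macaulay graphs, Electron. J. Combin. {\bf 23} (2016),
P2.39.

\bibitem{CCMW} J. Chalopin, V. Chepoi, S. Moran and M.~K. Warmuth, Unlabeled
sample compression schemes and corner peelings for ample and maximum classes,
J. Comput. System Sci. {\bf 127} (2022), 1--28; arXiv:1812.02099.

\bibitem{Du} A.~M. Duval, Algebraic shifting and sequentially Cohen-Macaulay
simplicial complexes, Electron. J. Combin. {\bf 3} (1996), R21.

\bibitem{FM} A. Ficarra and S. Moradi, Algebraic study on permutation graphs,
arXiv:2502.19992.

\bibitem{HTYZ} H. Haghighi, N. Terai, S. Yassemi and R. Zaare-Nahandi,
Sequentially $S_r$ simplicial complexes and sequentially $S_2$ graphs, Proc.
Amer. Math. Soc. {\bf 139} (2011), 1993--2005.

\bibitem{Ha} H.~T. Hall, {\it Counterexamples in discrete geometry}, Ph.D.
thesis, University of California, Berkeley, 2004.

\bibitem{Ho} C.~T. Ho\`ang, On a conjecture of Meyniel, J. Combin. Theory Ser. B
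{\bf 42} (1987), 302--312.

\bibitem{HLMP} D.~T. Hoang, V.~E. Levit, E. Mandrescu and K. Pereyra, A
ridge-saturation characterization of $\alpha$-critical $\mathbf{W}_p$ graphs,
arXiv:2605.16838.

\bibitem{HMT} D.~T. Hoang, N.~C. Minh and T.~N. Trung, Cohen-Macaulay graphs
with large girth, J. Algebra Appl. {\bf 14} (2015), 1550112.

\bibitem{HT} D.~T. Hoang and T.~N. Trung, A characterization of triangle-free
Gorenstein graphs and Cohen-Macaulayness of second powers of edge ideals,
J. Algebraic Combin. {\bf 43} (2016), 325--338.

\bibitem{St} R.~P. Stanley, {\it Combinatorics and Commutative Algebra}, second
edition, Birkh\"auser, Boston, 1996.

\bibitem{VT} A. Van Tuyl, Sequentially Cohen-Macaulay bipartite graphs: vertex
decomposability and regularity, Arch. Math. {\bf 93} (2009), 451--459.

\bibitem{VT2} A. Van Tuyl, Minimal examples of Cohen-Macaulay independence
complexes that fail to be shellable or vertex decomposable, arXiv:2610.09926.

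\bibitem{VV} A. Van Tuyl and R.~H. Villarreal, Shellable graphs and sequentially
Cohen-Macaulay bipartite graphs, J. Combin. Theory Ser. A {\bf 115} (2008),
799--814.

\bibitem{W1} R. Woodroofe, Vertex decomposable graphs and obstructions to
shellability, Proc. Amer. Math. Soc. {\bf 137} (2009), 3235--3246.

\bibitem{W2} R. Woodroofe, Chordal and sequentially Cohen-Macaulay clutters,
Electron. J. Combin. {\bf 18} (2011), P208.

\end{thebibliography}

\end{document}
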